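# A short proof of the stable limit theorem for trees of alleles, with a corrected scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blancas and Rivero stated a limit theorem for the tree of alleles of a critical Galton–Watson process with rare neutral mutations and a regularly varying offspring tail. As printed, their statement is false unless the limit is identically zero. We prove a theorem that gives both natural corrections. One keeps their normalisation, and the other keeps their limiting tree. The theorem also applies under their original hypotheses, and it contains Bertoin's finite-variance theorem. The proof uses one generating-function identity and a coupling by order statistics. It needs no random walk, functional limit theorem or convergence theorem for point processes.

## 1. The problem

### The model

Let $\xi$ be an offspring variable with $E\xi=1$, $P(\xi=1)<1$ and generating function $f$. Start a Galton–Watson process from $a$ ancestors. Each child is, independently, a mutant with probability $p\in(0,1)$ and a clone otherwise.

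The *family* of an ancestor or a mutant consists of that individual and its descendants along lines of clones. Let $T$ be the size of one family and $M$ the number of mutant children of its members.

The *tree of alleles* $(A_u,d_u)$ is indexed by $\mathbb U=\bigcup_{k\ge0}\mathbb N^k$. It records the size of each allelic subpopulation and the number of mutants it produces. Its law is as follows.

* $(A_\varnothing,d_\varnothing)$ is the sum of $a$ independent copies of $(T,M)$.
* Given the levels up to $k$, and independently for the vertices $u$ with $|u|=k$, the pairs $(A_{uj},d_{uj})_{j\le d_u}$ are $d_u$ independent copies of $(T,M)$, ranked by decreasing first coordinate. Ties are broken uniformly at random. For $j>d_u$ the pair is $(0,0)$.

This is the branching property: revealing the families up to level $k$ does not examine the offspring of the mutants who found level $k+1$.

Put $T_k=\sum_{|u|=k}A_u$, $M_{k+1}=\sum_{|u|=k}d_u$ and $M_0=a$. Generation $j$ of a family has mean size $(1-p)^j$ and has on average $p(1-p)^j$ mutant children. Hence

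$$ET=1/p,\qquad EM=1,\qquad ET_k=a/p,\qquad EM_k=a. \tag{1}$$

A *tree-indexed CSBP with reproduction measure $\nu$* is a process $(Z_u)_{u\in\mathbb U}$ with the following property. Given the levels up to $k$, and independently for $|u|=k$, the sequence $(Z_{uj})_{j\ge1}$ lists in decreasing order the atoms of a Poisson measure of intensity $Z_u\nu$.

From now on $a$ and $p$ depend on $n$, and limits are as $n\to\infty$. The symbol $\Rightarrow$ denotes convergence of finite-dimensional distributions.

### Previous results

Bertoin [B1] treated offspring of finite variance $\sigma^2$, with $p\sim c/n$ and $a$ asymptotically proportional to $n$. He proved that $(A_u/n^2,d_u/(pn^2))\Rightarrow(Z_u,Z_u)$, with reproduction measure

$$\frac{c}{\sqrt{2\pi\sigma^2y^3}}\,e^{-c^2y/(2\sigma^2)}\,dy. \tag{2}$$

Blancas and Rivero [BR] assume instead that $P(\xi>y)$ is regularly varying with index $-\alpha$, where $1<\alpha<2$. They choose $r=r(n)$ such that

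$$r\,P(\xi>ny)\to y^{-\alpha}/\Gamma(3-\alpha),\qquad y>0. \tag{3}$$

Thus $r$ is regularly varying with index $\alpha$. (The index $1/\alpha$ given there is a misprint.) Their main theorem, Theorem 1.8, asserts that if $p\sim c/n$ and $a\sim xrp$, then

$$\Big(\frac{A_u}{r},\frac{d_u}{rp}\Big)_{u\in\mathbb U}\Rightarrow (Z_u,Z_u)_{u\in\mathbb U}, \tag{4}$$

where $Z$ has reproduction measure

$$\nu^\alpha(dy)=\frac{y^{-1-1/\alpha}}{\alpha\,\Gamma(1-1/\alpha)}\,dy,\qquad \int(1-e^{-\lambda y})\,\nu^\alpha(dy)=\lambda^{1/\alpha}.$$

The statement does not specify $Z_\varnothing$, and the proof takes it to be positive.

Both papers encode families by a two-dimensional random walk and prove a functional limit theorem for it. They then pass to first-passage times, extract joint tails, and apply Poisson approximation level by level.

In [B2, Corollary 1], Bertoin obtains the asymptotics of one family in a general Lévy regime, again from a functional limit theorem. That paper does not consider the genealogy of the families. Recently, Blancas and Fittipaldi [BF] restated the version of (4) for level totals under the same hypotheses. They also stated a multitype extension involving the inverse of $z^\alpha+cz$, whose proof relies on [BR].

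### The statement needs a correction

**Proposition 1.** For no choice of the sequences $a,p,r$ does (4) hold with reproduction measure $\nu^\alpha$ and $P(Z_\varnothing>0)>0$.

*Proof.* Let $1$ denote the first child of the root. Since $EM=1$, we have $E[d_1\mid d_\varnothing]\le d_\varnothing$. Therefore
$$E\big[d_1/(rp);\ d_\varnothing/(rp)<L\big]\le L\qquad\text{for every }L>0.$$
By (4) and Fatou's lemma, $E[Z_1;\ Z_\varnothing<L]\le L$. On the other hand,
$$P(Z_1>y\mid Z_\varnothing)=1-\exp\big(-Z_\varnothing\,y^{-1/\alpha}/\Gamma(1-1/\alpha)\big),$$
which is not integrable in $y$ when $Z_\varnothing>0$. For large $L$ this is a contradiction. ∎

The error in [BR] is in the use of Proposition 4.8. There the starting point of the walk is divided by $rp$, while its increments are divided by $n$. These scales are comparable when $rp\asymp n$. That condition is equivalent to $p\asymp1/n$ in Bertoin's case $r=n^2$, but not when $\alpha<2$.

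## 2. Results

Define
$$\psi(w)=f(1-w)-1+w,\qquad 0\le w\le1.$$
This function is convex and increasing, and $\psi(w)=o(w)$ at $0$.

Fix $\alpha\in(1,2]$, $C>0$ and $\gamma\ge0$, and put
$$\Psi(z)=\gamma z+Cz^\alpha,\qquad \kappa=\Psi^{-1}.$$
Since $\Psi$ is the Laplace exponent of a spectrally one-sided Lévy process, $\kappa$ is the Laplace exponent of a subordinator [B3, Theorem VII.1]. We use this fact only to define the limit. As $\kappa(0)=0$, $\kappa(\infty)=\infty$ and $\kappa(\lambda)=o(\lambda)$ at infinity, we have

$$\kappa(\lambda)=\int_{(0,\infty)}(1-e^{-\lambda y})\,\nu(dy) \tag{5}$$

for a measure $\nu$ of infinite mass. For $x>0$, the *$(\Psi,x)$-tree* is the tree-indexed CSBP with reproduction measure $\nu$ and root law $Ee^{-\lambda Z_\varnothing}=e^{-x\kappa(\lambda)}$. All its values are almost surely positive.

Call a pair of positive sequences $(b,R)$ a *$\Psi$-scale* if

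$$b\to\infty,\qquad pR/b\to\gamma,\qquad R\,\psi(z/b)\to Cz^\alpha\quad\text{for all }z>0. \tag{6}$$

Informally, $b$ founders produce about $R$ individuals and $pR$ mutants. Since $\psi(w)=o(w)$, condition (6) forces $R/b\to\infty$ and $p\to0$.

**Theorem 2.** Let $K\in\{0,1,\dots,\infty\}$. Suppose that

* $(b_k,R_k)$ is a $\Psi$-scale for every integer $0\le k\le K$;
* $b_{k+1}=pR_k$ for $k<K$;
* $a/b_0\to x\in(0,\infty)$.

Then, jointly,
$$\frac{A_u}{R_{|u|}}\Rightarrow Z_u\quad(|u|\le K),\qquad \frac{d_u}{pR_{|u|}}\Rightarrow Z_u\quad(|u|<K),$$
where $Z$ is the $(\Psi,x)$-tree.

In the finite-variance case, $\psi(w)\sim\sigma^2w^2/2$. For $p\sim c/n$, take $R_k=n^2$, $b_k=pn^2$ and $\Psi(z)=z+\sigma^2z^2/(2c^2)$. Then $\nu$ is (2), and we recover Bertoin's theorem.

The next corollary covers every offspring law allowed in [BR].

**Corollary 3.** Let $P(\xi>y)$ be regularly varying with index $-\alpha$, where $1<\alpha<2$. Let $r$ satisfy (3), and let $a\sim xrp$ with $x>0$. Put $C_\alpha=1/((\alpha-1)(2-\alpha))$.

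**(a) The normalisation of [BR].** If $rp/n\to c\in(0,\infty)$, then (4) holds, where $Z$ is the $(\Psi,x)$-tree for $\Psi(z)=z+C_\alpha(z/c)^\alpha$.

**(b) The limit of [BR].** If $rp/n\to0$, define
$$b_0=rp,\qquad R_k=1/\psi(1/b_k),\qquad b_{k+1}=pR_k.$$
If $b_k\to\infty$ for all integers $k\le K$, then the conclusion of Theorem 2 holds with $\Psi(z)=z^\alpha$, that is, with reproduction measure $\nu^\alpha$. For $p=n/(r\log n)$, for example, one can take $K=\infty$.

**(c) The hypotheses of [BR].** If $p\sim c/n$, then (b) applies with
$$K=\max\{k\ge0:(2-\alpha)\alpha^{k+1}<1\}.$$
Level $K+2$ is empty with probability tending to one. Every variable on the left of (4) tends to $0$ in probability.

**What is new.** The main contribution is the proof in Section 3. The shortest route to (a) that I know from the literature is to combine [B2, Corollary 1] with the Poisson approximation and induction of [B1]. Our proof shortens that route in three places.

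1. The random walk, its functional limit and the convergence of first-passage times are replaced by inverting one monotone function.
2. The bivariate tail asymptotics are replaced by expanding a square.
3. Poisson approximation and the induction on joint laws are replaced by an explicit coupling, in which each vertex converges in probability.

To my knowledge, Proposition 1 and parts (b) and (c) are also new. Section 5 derives the limit theorem for the conditioned process from the same coupling.

Three ingredients are borrowed. Equation (7) below is the classical total-progeny equation, in the form of [B1, Proposition 1]. Reading tails from Laplace transforms also occurs in [B1]. Representing large order statistics by Poisson arrival times is the method of LePage, Woodroofe and Zinn [LWZ].

## 3. Proof of Theorem 2

Besides Skorokhod's representation theorem in $\mathbb R^2$, we use two textbook facts.

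* **Continuity theorem** [F, XIII.1]. If the Laplace transforms of measures $\mu_n$ on $[0,\infty)$ converge on $(0,\infty)$ to the finite transform of $\mu$, then $\mu_n[0,y]\to\mu[0,y]$ at continuity points. Likewise, probability laws on $[0,\infty)^2$ converge weakly if their Laplace transforms converge to that of a probability law.
* **Uniform order statistics** [F, III.3]. If $\Gamma_1<\Gamma_2<\cdots$ are the points of a unit-rate Poisson process, then $(\Gamma_j/\Gamma_{N+1})_{j\le N}$ is distributed as an increasingly ordered sample of $N$ independent uniform variables on $(0,1)$.

### Step 1. One family

**Lemma 4.** Let $(b,R)$ be a $\Psi$-scale. Let $s,t\in(0,1]$ depend on $n$, with $R(1-s)\to\lambda<\infty$ and $pR(1-t)\to\theta<\infty$. Then
$$b\,\big(1-E[s^Tt^M]\big)\to\kappa(\lambda+\theta).$$

*Proof.* Write $\varphi=E[s^Tt^M]$. The founder contributes a factor $s$, each of its clone children a factor $\varphi$, and each of its mutant children a factor $t$. So

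$$\varphi=s\,f\big((1-p)\varphi+pt\big). \tag{7}$$

Put $w=(1-p)(1-\varphi)+p(1-t)\in[0,1]$. Then (7) reads $\varphi/s=1-w+\psi(w)$. Subtract $\varphi$, substitute $1-\varphi=(w-p(1-t))/(1-p)$, and multiply by $R$. This gives

$$\Psi_n(bw)=\varphi\,\frac{R(1-s)}{s}+\frac{pR(1-t)}{1-p},\qquad\text{where }\ \Psi_n(z)=R\,\psi(z/b)+\frac{pR}{(1-p)b}\,z. \tag{8}$$

The functions $\Psi_n$ are increasing on $[0,b]$. By (6) they converge pointwise to $\Psi$, which is an increasing bijection of $[0,\infty)$.

The right side of the identity in (8) is bounded, so $bw$ is bounded. Hence $w\to0$ and $\varphi\to1$. The right side therefore tends to $\lambda+\theta$, and monotonicity gives $bw\to\kappa(\lambda+\theta)$.

Finally, $(1-p)\,b(1-\varphi)=bw-(b/R)\,pR(1-t)$, and the last term tends to $0$. ∎

Put $X=T/R$ and $Y=M/(pR)$. Taking $s=e^{-\lambda/R}$ and $t=e^{-\theta/(pR)}$ gives

$$L_n(\lambda,\theta):=b\,E\big[1-e^{-\lambda X-\theta Y}\big]\to\kappa(\lambda+\theta),\qquad\text{provided }\theta=0\text{ or }pR\to\infty. \tag{9}$$

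The limit depends only on $\lambda+\theta$. So if $pR\to\infty$, then

$$b\,E\big[(e^{-X}-e^{-Y})^2\big]=2L_n(1,1)-L_n(2,0)-L_n(0,2)\to0. \tag{10}$$

### Step 2. Quantiles

For $y,v>0$, define
$$G_n(y)=b\,P(X>y),\qquad Q_n(v)=\inf\{y>0:G_n(y)\le v\},$$
$$G(y)=\nu(y,\infty),\qquad Q(v)=\inf\{y>0:G(y)\le v\}.$$
These functions are nonincreasing, and $0<Q(v)<\infty$. If $U$ is uniform on $(0,1)$, then $Q_n(bU)$ has the law of $X$. Similarly, $Q$ maps Lebesgue measure on $(0,\infty)$ to $\nu$.

**Lemma 5.** If $v_n\to v>0$ and $Q$ is continuous at $v$, then $Q_n(v_n)\to Q(v)$.

*Proof.* By Fubini's theorem, (9) and (5),
$$\int_0^\infty e^{-\lambda y}G_n(y)\,dy=\frac{L_n(\lambda,0)}{\lambda}\to\frac{\kappa(\lambda)}{\lambda}=\int_0^\infty e^{-\lambda y}G(y)\,dy.$$
The continuity theorem gives $\int_IG_n\to\int_IG$ for every bounded interval $I$. For $0<h<y$,
$$\frac1h\int_y^{y+h}G_n\le G_n(y)\le\frac1h\int_{y-h}^{y}G_n.$$
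Hence $G_n(y)\to G(y)$ at every continuity point of $G$.

Take continuity points $y<Q(v)<y'$ of $G$. Then $G(y)>v$. By continuity of $Q$ at $v$, there is $v'<v$ with $Q(v')<y'$, so $G(y')\le v'<v$. For large $n$ we therefore have $G_n(y)>v_n>G_n(y')$, which implies $y\le Q_n(v_n)\le y'$. Now let $y$ and $y'$ tend to $Q(v)$. ∎

### Step 3. The coupling

Write $X_u=A_u/R_{|u|}$ and $Y_u=d_u/(pR_{|u|})$. We construct all the trees on one probability space so that

$$X_u\to Z_u\quad(|u|\le K),\qquad Y_u\to Z_u\quad(|u|<K)\qquad\text{in probability.} \tag{11}$$

This implies the theorem. Note that $pR_k=b_{k+1}\to\infty$ for $k<K$, so (9) holds for all $\theta$ at these levels, and so does (10).

*The root.* By (9) at the scale $(b_0,R_0)$,
$$E\,e^{-\lambda X_\varnothing-\theta Y_\varnothing}=\big(1-L_n(\lambda,\theta)/b_0\big)^a\to e^{-x\kappa(\lambda+\theta)}.$$
If $K=0$, take $\theta=0$ and the proof is complete. Otherwise $(X_\varnothing,Y_\varnothing)$ converges in law to $(Z_\varnothing,Z_\varnothing)$. By Skorokhod's theorem we may assume that it converges almost surely.

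*The other vertices.* Attach to each $u$ a unit-rate Poisson process $(\Gamma^u_j)_{j\ge1}$. Take these processes independent of each other and of the root variables.

Suppose that $u$ has been constructed, with $|u|=k<K$. Let $b,R,Q_n,X,Y$ refer to the scale $(b_{k+1},R_{k+1})$. Set

$$Z_{uj}=Q\Big(\frac{\Gamma^u_j}{Z_u}\Big)\quad(j\ge1),\qquad A_{uj}=R\,Q_n\Big(\frac{b\,\Gamma^u_j}{\Gamma^u_{d_u+1}}\Big)\quad(j\le d_u). \tag{12}$$

For $j\le d_u$, use fresh independent randomness to draw $d_{uj}$ from the conditional law of $M$ given $T=A_{uj}$. For $j>d_u$, put $A_{uj}=d_{uj}=0$.

These variables have the required laws. Given $Z_u$, the points $\Gamma^u_j/Z_u$ form a Poisson process of rate $Z_u$, so the $Z_{uj}$ are the ranked atoms of a Poisson measure of intensity $Z_u\nu$. Given $d_u$, the $A_{uj}$ form a ranked sample of $d_u$ copies of $T$. Ranking a sample of pairs $(T,M)$ uses only the first coordinates and independent tie-breaking. It therefore leaves the second coordinates conditionally independent, with the conditional laws used above.

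*Convergence.* Suppose inductively that $Y_u=d_u/b\to Z_u$ in probability. Every subsequence has a further subsequence along which this holds almost surely. Along it, $\Gamma^u_{d_u+1}/b\to Z_u$ by the law of large numbers. So the argument of $Q_n$ in (12) tends to $\Gamma^u_j/Z_u$.

This limit has a density, so it is almost surely a continuity point of the monotone function $Q$. Lemma 5 gives $X_{uj}\to Z_{uj}$ almost surely along the subsequence. Hence $X_{uj}\to Z_{uj}$ in probability.

If $k+1<K$, then (10) gives
$$E\Big[\sum_j\big(e^{-X_{uj}}-e^{-Y_{uj}}\big)^2\,\Big|\,d_u\Big]=Y_u\cdot b\,E\big[(e^{-X}-e^{-Y})^2\big]\to0\quad\text{in probability},$$
because the sum is unaffected by ranking. By the conditional Markov inequality, $e^{-X_{uj}}-e^{-Y_{uj}}\to0$ in probability. Since $Z_{uj}<\infty$, it follows that $Y_{uj}\to Z_{uj}$ in probability. This proves (11) and Theorem 2. ∎

## 4. Proof of Corollary 3

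We use the standard Abelian estimate [BGT, Theorem 8.1.6]. If $\xi\ge0$ has mean $1$ and a regularly varying tail of index $-\alpha\in(-2,-1)$, then
$$Ee^{-h\xi}-1+h\sim\frac{\Gamma(2-\alpha)}{\alpha-1}\,P(\xi>1/h)\qquad(h\downarrow0).$$
Take $h=-\log(1-w)=w+O(w^2)$. The left side is then $\psi(w)+O(w^2)$. So $\psi$ is regularly varying at $0$ with index $\alpha$, and (3) gives

$$r\,\psi(z/n)\to C_\alpha z^\alpha. \tag{13}$$

**(a)** Since $rp\sim cn$, (13) shows that $(rp,r)$ is a $\Psi$-scale. Apply Theorem 2 with this scale at every level.

**(b)** For $k\le K$, regular variation gives $R_k\psi(z/b_k)\to z^\alpha$. By convexity, $b\,\psi(1/b)$ is nonincreasing in $b$. So if $b_k\le n$ for large $n$, then
$$\frac{b_{k+1}}{b_k}=\frac{pR_k}{b_k}=\frac{p}{b_k\psi(1/b_k)}\le\frac{p}{n\,\psi(1/n)}\sim\frac{rp}{C_\alpha n}\to0.$$
In particular $b_{k+1}\le n$ for large $n$. Since $b_0=o(n)$, induction shows that each $(b_k,R_k)$ with $k\le K$ is a scale for $\Psi(z)=z^\alpha$. Theorem 2 applies.

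If $p=n/(r\log n)$, then $p=n^{1-\alpha+o(1)}$ and $b_0=n/\log n$. Since $R_k=b_k^{\alpha+o(1)}$, induction gives $b_k=n^{1+o(1)}$ for every $k$.

**(c)** Here $rp=n^{\alpha-1+o(1)}=o(n)$. Define $\beta_0=\alpha-1$ and $\beta_{k+1}=\alpha\beta_k-1$. Then
$$\beta_k=\frac{1-(2-\alpha)\alpha^{k+1}}{\alpha-1},\qquad 1>\beta_0>\dots>\beta_K>0\ge\beta_{K+1}.$$
By induction, $b_k=n^{\beta_k+o(1)}\to\infty$ for $k\le K$. So (b) applies.

To show that level $K+2$ is empty, we use the following implication. For $0<\beta<1$ and $\beta'>\alpha\beta-1$,

$$M_k/n^{\beta}\to0\ \text{ in probability}\quad\Longrightarrow\quad M_{k+1}/n^{\beta'}\to0\ \text{ in probability}. \tag{14}$$

Indeed, $b=n^\beta$ and $R=1/\psi(1/b)$ form a scale for $z^\alpha$. For $t=\exp(-n^{-\beta'})$ we have $pR(1-t)\le pRn^{-\beta'}\to0$. Lemma 4 with $s=1$ gives $n^\beta(1-Et^M)\to0$. Now (14) follows from
$$E\big[1-t^{M_{k+1}}\mid M_k\big]\le M_k\,(1-Et^M).$$

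Starting from $M_0=n^{\beta_0+o(1)}$, (14) shows that $M_k/n^\beta\to0$ in probability whenever $k\le K+1$ and $\beta>\beta_k$. Apply (14) once more with $k=K+1$, $\beta=1/2$ and $\beta'=0$. This gives $P(M_{K+2}=0)\to1$.

Finally, (13) shows that $(n,r)$ is a scale for $C_\alpha z^\alpha$, and $rp\to\infty$. By (1) and (9) at this scale,
$$E\big[1-e^{-T_k/r-M_{k+1}/(rp)}\big]\le EM_k\cdot\frac{L_n(1,1)}{n}=O(a/n)\to0.$$
Since $A_u\le T_{|u|}$ and $d_u\le M_{|u|+1}$, every variable on the left of (4) tends to $0$ in probability. ∎

## 5. Level totals and the conditioned process

By (1) and the branching property, $(M_k)$ is a martingale. The law $P^\uparrow$ of the process conditioned on non-extinction of mutants has density $M_{k+1}/a$ with respect to $P$ on the levels up to $k$. For the level totals, this is the definition in [BR, Theorem 1.5] in the critical case.

**Corollary 6.** Suppose that $(b,R)$ is a $\Psi$-scale with $b=pR$, and that $a/b\to x\in(0,\infty)$. Let $Z$ be the $(\Psi,x)$-tree, and put $W_k=\sum_{|u|=k}Z_u$ and $W_{-1}=x$. Then, jointly,
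$$(A_u/R,\ d_u/b)_u\Rightarrow(Z_u,Z_u)_u,\qquad (T_k/R,\ M_{k+1}/b)_k\Rightarrow(W_k,W_k)_k.$$
The same holds under $P^\uparrow$, with the law of $Z$ tilted by the density $W_k/x$ on the levels up to $k$. Under the tilted law,

$$E^\uparrow\big[e^{-\lambda W_k}\mid W_0,\dots,W_{k-1}\big]=e^{-W_{k-1}\kappa(\lambda)}\int e^{-\lambda y}\,y\,\nu(dy). \tag{15}$$

That is, $W$ becomes a discrete-time CSBP with reproduction measure $\nu$ and immigration law $y\,\nu(dy)$.

*Proof.* The root law and the exponential formula for Poisson measures give

$$E\big[e^{-\lambda W_k}\mid Z_u,\ |u|<k\big]=e^{-W_{k-1}\kappa(\lambda)}. \tag{16}$$

Here $\gamma=1$, so $\kappa'(0)=1$ and $W$ is a martingale of mean $x$.

Use the coupling (11) with $K=\infty$, and let $V$ stand for either $(X_u)$ or $(Y_u)$. By (1), $E\sum_{|u|=k}V_u=a/b$. Therefore
$$E\sum_{|u|=k}|V_u-Z_u|=\Big(\frac ab-x\Big)+2\sum_{|u|=k}E(Z_u-V_u)^+\to0,$$
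by dominated convergence, since $(Z_u-V_u)^+\le Z_u$. So both rescaled totals converge to $W_k$ in $L^1$. This proves the first assertion.

In particular, the densities $M_{k+1}/a$ converge to $W_k/x$ in $L^1$. Let $F_n$ be a fixed bounded continuous function of finitely many rescaled variables and totals from the levels up to $k$. Let $F$ be its limit in probability. Then
$$E^\uparrow F_n=E[F_nM_{k+1}/a]\to E[F\,W_k/x],$$
which is the convergence under $P^\uparrow$.

To obtain (15), differentiate (16) in $\lambda$, divide by $-W_{k-1}$, and use $\kappa'(\lambda)=\int e^{-\lambda y}y\,\nu(dy)$. ∎

With finite variance and $R=n^2$, this proves [BR, Theorem 1.9(a)]. In the regime of Corollary 3(a), it gives the corrected form of [BR, Theorem 1.9(b)], whose printed immigration law $y\,\nu^\alpha(dy)$ has infinite mass. In both cases we obtain the limit of the whole conditioned tree as well as that of its level totals.
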